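\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}

\begin{document}

\title{A Short Proof of Nearly-Optimal Joint Triangularization for Several MIMO Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khina, Hitron and Erez showed that any finite number of MIMO channel matrices can be jointly brought to triangular form with constant diagonals, if many channel uses are processed together and a vanishing fraction of the dimensions is given up. We give a short, self-contained proof of this theorem. Writing the precoder as a polynomial in a delay variable reduces the problem for $K$ matrices of size $n\times n$ to the same problem for $K-1$ matrices of the same size. The time-extended matrices enter only at the end, through one convolution identity. From $N$ channel uses the proof produces $n(N-n^{K-1}+1)$ sub-channels, which matches the later, quantitative version of the theorem.
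\end{abstract}

\section{Introduction}
\label{s:intro}

Unitary triangularization, followed by successive interference cancellation, turns a Gaussian multiple-input multiple-output (MIMO) channel into scalar channels on which standard codes can be used. Suppose now that one message is to be sent to $K$ users, over the links
\[
  \mathbf{y}_i = H_i\mathbf{x}+\mathbf{w}_i\,,\qquad i=1,\ldots,K\,,
\]
where $\mathbf{x}$ has $n$ entries and $\mathbf{w}_i$ is Gaussian noise. Each receiver may choose its own transformation, but the precoder is shared. Since each scalar code must be decoded by everyone, one would like all $K$ triangular matrices to have the same diagonal, preferably a constant one.

For one matrix, the geometric mean decomposition (GMD) \cite{KS,ZKW,GMD} gives a constant diagonal. For two, the joint equi-diagonal triangularization (JET) \cite{JET} gives equal diagonals. Khina, Hitron and Erez \cite{KHE} obtained constant diagonals for any $K$, up to edge effects, by treating $N$ channel uses together. This is their \emph{nearly-optimal $K$-GMD} theorem. They proved the case $K=2$, and sketched an induction that passes back and forth between joint GMD and JET.

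Livni, Khina, Hitron and Erez \cite{LKHE} stated the theorem with an explicit number of sub-channels, $n(N-n^{K-1}+1)$. The complete proof is in \cite{KLHE}, where three special cases and then the general case occupy four appendices. Their construction works on the $nN\times nN$ extended matrices. At each of $K$ stages it extracts small sub-matrices along suitable index sets, decomposes them, and embeds the factors back. One has to follow the zero patterns from stage to stage, and to identify the indices that survive all the stages.

The aim of this note is a proof that needs none of this bookkeeping. We keep two ideas from the earlier work. The first is to stagger the coordinates in time, so that a triangular matrix behaves like its diagonal part \cite{KHE}; this goes back to D-BLAST \cite{Foschini}. The second is to spend one GMD on each user, noting that a user whose matrix has become the identity can undo any further precoding \cite{LKHE,KLHE}. What we add is a polynomial form of the statement (Lemma~\ref{lem:poly}) that serves as its own induction hypothesis. It involves only $n\times n$ matrices, and does not mention $N$.

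\section{Background: Rotations and Delays}
\label{s:background}

In this section we recall two matrix decompositions and some notation from the theory of filter banks.

\subsection{Triangularization of a Single Matrix}

Call a matrix \emph{unit triangular} if it is upper-triangular and all its diagonal entries are $1$. We use two facts about a complex $n\times n$ matrix $A$, where $\dagger$ is the conjugate transpose.
\begin{itemize}
\item \emph{QR decomposition:} there is a unitary $Q$ such that $Q^\dagger A$ is upper-triangular.
\item \emph{GMD:} if $|\det A|=1$, there are unitary $Q$ and $W$ such that $Q^\dagger AW$ is unit triangular.
\end{itemize}
The first is the Gram--Schmidt process. The second has a proof of a few lines, which is included in the Appendix.

\subsection{Paraunitary Matrices}

For a finite sum $F=\sum_{k\in\mathbb{Z}}F[k]\,z^k$ with $n\times n$ coefficients $F[k]$, define
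\[
  F^\dagger \triangleq \sum_k F[k]^\dagger z^{-k}\,,
\]
so that $(FG)^\dagger=G^\dagger F^\dagger$. We call $F$ \emph{paraunitary} if it is a polynomial (it has no negative powers of $z$) and $F^\dagger F=I$. Constant unitary matrices are paraunitary, and so are the \emph{delay matrices}
\[
  D_L \triangleq \diag\big(1,z^{L},z^{2L},\ldots,z^{(n-1)L}\big)\,,\qquad L\ge 1\,.
\]
A product of paraunitary matrices is paraunitary. Cascades of rotations and delays are a standard tool for filter banks \cite{Vaid} and for decompositions of polynomial matrices \cite{Foster}.

We write $O(z^L)$ for any matrix polynomial divisible by $z^L$.

\section{Joint Triangularization with Delays}
\label{s:poly}

We first show that joint GMD of any number of matrices is possible with paraunitary factors, provided that positive powers of $z$ are ignored.

\begin{lemma}[Paraunitary $K$-GMD]
\label{lem:poly}
Let $A_1,\ldots,A_K$ be complex $n\times n$ matrices with $|\det A_i|=1$. Then there are paraunitary matrices $U_1,\ldots,U_K,V$, of degree less than $n^{K-1}$, such that
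\begin{equation}
\label{eq:poly}
  U_i^\dagger A_iV = T_i+O(z)\,,\qquad i=1,\ldots,K\,,
\end{equation}
where each $T_i$ is a constant unit triangular matrix.
\end{lemma}

The proof rests on one identity. Let $R$ be a constant upper-triangular matrix with diagonal part $\Lambda$. The $(p,q)$ entry of $D_L^\dagger RD_L$ is $R_{pq}\,z^{(q-p)L}$, and $R_{pq}=0$ for $q<p$. Hence
\begin{equation}
\label{eq:delay}
  D_L^\dagger R\,D_L=\Lambda+O(z^L)\,.
\end{equation}

\begin{example}[Two antennas]
For $n=2$, the identity reads
\[
  \begin{pmatrix}1&0\\0&z^{-L}\end{pmatrix}
  \begin{pmatrix}r_1&x\\0&r_2\end{pmatrix}
  \begin{pmatrix}1&0\\0&z^{L}\end{pmatrix}
  =\begin{pmatrix}r_1&xz^L\\0&r_2\end{pmatrix}.
\]
Further factors of degree less than $L$ cannot bring $x$ back to the constant term. They may therefore be designed as if the matrix were $\diag(r_1,r_2)$.
\end{example}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:poly}]
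We use induction on $K$. The case $K=1$ is the GMD. Let $K\ge2$ and $L=n^{K-2}$.

Apply the GMD to $A_1$ to get $Q_1$ and $W$, and the QR decomposition to $A_2W,\ldots,A_KW$ to get $Q_2,\ldots,Q_K$. All the matrices $Q_i^\dagger A_iW$ are then upper-triangular. Their diagonal parts $\Lambda_i$ satisfy $|\det\Lambda_i|=1$ and $\Lambda_1=I$.

By the induction hypothesis for $\Lambda_2,\ldots,\Lambda_K$, there are paraunitary $\hat U_2,\ldots,\hat U_K,\hat V$ of degree less than $L$ with
\begin{equation}
\label{eq:hyp}
  \hat U_i^\dagger\Lambda_i\hat V=T_i+O(z)
\end{equation}
and $T_i$ unit triangular. Since $\Lambda_1=I$, this also holds for $i=1$ if we take $\hat U_1=\hat V$ and $T_1=I$. Now set
\[
  U_i=Q_iD_L\hat U_i\,,\qquad V=WD_L\hat V\,.
\]
These matrices are paraunitary, and their degrees are less than $(n-1)L+L=n^{K-1}$. By \eqref{eq:delay},
\[
  U_i^\dagger A_iV=\hat U_i^\dagger\Lambda_i\hat V+\hat U_i^\dagger\,O(z^L)\,\hat V\,.
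\]
The last term is $O(z)$, because $\hat U_i^\dagger$ has no power of $z$ below $z^{-(L-1)}$ and $\hat V$ is a polynomial. Together with \eqref{eq:hyp}, this gives \eqref{eq:poly}.
\end{IEEEproof}

\begin{remark}
Unrolling the recursion gives the precoder
\[
  V=W_1\,D_{n^{K-2}}\,W_2\,D_{n^{K-3}}\cdots W_{K-1}\,D_1\,W_K\,,
\]
with constant unitary matrices $W_k$. The whole construction takes $K$ GMDs and $K(K-1)/2$ QR decompositions, all of size $n\times n$.
\end{remark}

\section{Triangularization over $N$ Channel Uses}
\label{s:spacetime}

The space-time decomposition is obtained by arranging the coefficients of the polynomials of Lemma~\ref{lem:poly} in block Toeplitz matrices.

\begin{thm}[Nearly-Optimal $K$-GMD]
\label{thm:main}
Let $A_1,\ldots,A_K$ be complex $n\times n$ matrices with $|\det A_i|=1$. Let $N\ge n^{K-1}$, and let $\AAA_i=I_N\otimes A_i$ be the block-diagonal matrix made of $N$ copies of $A_i$. Then there are matrices $\UUU_1,\ldots,\UUU_K,\VVV$ of size
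\[
  nN\times n\big(N-n^{K-1}+1\big)\,,
\]
each with orthonormal columns, such that $\UUU_i^\dagger\AAA_i\VVV$ is unit triangular for every $i=1,\ldots,K$.
\end{thm}

The number of dimensions given up is $n^K-n$, whatever the matrices and the block length, so the fraction retained tends to $1$ as $N\to\infty$. The theorem thus contains \cite[Theorem~3]{KHE}, with the dimensions stated in \cite[Theorem~1]{LKHE}. The case $K=2$ is \cite[Theorem~2]{KHE}.\footnote{There, the normalization of the determinants is stated in the proof.}

\begin{IEEEproof}
Let $d=n^{K-1}-1$ and $M=N-d$. For a matrix polynomial $F$ of degree at most $d$, let $\CCC(F)$ be the $nN\times nM$ matrix whose $(t,s)$ block is $F[s+d-t]$, for $1\le t\le N$ and $1\le s\le M$:
\[
  \CCC(F)=
  \begin{pmatrix}
    F[d]   &        &        \\
    \vdots & \ddots &        \\
    F[0]   &        & F[d]   \\
           & \ddots & \vdots \\
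           &        & F[0]
  \end{pmatrix}.
\]
Every block column contains all of $F[0],\ldots,F[d]$. Therefore, for two such polynomials $F,G$ and a constant $n\times n$ matrix $A$, the $(r,s)$ block of $\CCC(F)^\dagger(I_N\otimes A)\,\CCC(G)$ is
\begin{equation}
\label{eq:conv}
  \sum_{k=0}^{d}F[k]^\dagger A\,G[k+s-r]=\big(F^\dagger AG\big)[s-r]\,.
\end{equation}

Take $U_i$ and $V$ from Lemma~\ref{lem:poly}, and set $\UUU_i=\CCC(U_i)$ and $\VVV=\CCC(V)$. Applying \eqref{eq:conv} with $A=I$ and with $F=G=U_i$ or $F=G=V$ gives $\UUU_i^\dagger\UUU_i=\VVV^\dagger\VVV=I$. Applying it with $(F,A,G)=(U_i,A_i,V)$ and using \eqref{eq:poly}, we see that the $(r,s)$ block of $\UUU_i^\dagger\AAA_i\VVV$ is $0$ for $r>s$ and $T_i$ for $r=s$. Hence this matrix is unit triangular.
\end{IEEEproof}

\begin{remark}
If the $A_i$ are real, every GMD and QR factor can be chosen real, and then $\UUU_i$ and $\VVV$ are real too.
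\end{remark}

\begin{remark}
For arbitrary invertible $A_i$, scaling shows that the theorem holds with the constant $|\det A_i|^{1/n}$ on the diagonal of the $i$-th matrix.
\end{remark}

\section{Discussion}
\label{s:discussion}

The proof uses neither JET nor the equivalence between $K$-GMD and $(K+1)$-JET on which the induction of \cite{KHE} is built. Compared with \cite{LKHE,KLHE}, the choice of index sets and the tracking of zero patterns are replaced by the single estimate $\hat U_i^\dagger\,O(z^L)\,\hat V=O(z)$, and the count of surviving indices is replaced by the degree of a product. The proof also makes it plain that one set of finite-impulse-response filters serves every block length, and that the edge loss is the memory of these filters.

Some loss cannot be avoided (see also \cite{KLHE}). For instance, let $A_1=\diag(2,\tfrac12)$ and $A_2=\diag(\tfrac12,2)$. If the factors were square, the first column $\mathbf{v}$ of $\VVV$ would satisfy $\|\AAA_1\mathbf{v}\|=\|\AAA_2\mathbf{v}\|=1$. However, $\|\AAA_1\mathbf{v}\|^2+\|\AAA_2\mathbf{v}\|^2=17/4$ for every unit vector and every $N$. On the other hand, numerical evidence reported in \cite{LKHE} suggests that the number of channel uses can be reduced. The present proof recovers the known bound and does not improve it.

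\appendix[Existence of the GMD]

For completeness, we give the standard deflation argument. Let $A$ be an $n\times n$ matrix with $|\det A|=1$. If $n=1$, take $Q=A$ and $W=1$.

Let $n\ge2$. The singular values of $A$ have product $1$, so the minimum of $\|A\mathbf{v}\|$ over unit vectors is at most $1$ and the maximum is at least $1$. The unit sphere is connected, so some unit vector $\mathbf{v}$ has $\|A\mathbf{v}\|=1$. Choose unitary matrices $W_0$ and $Q_0$ whose first columns are $\mathbf{v}$ and $A\mathbf{v}$, respectively. Then
\[
  Q_0^\dagger AW_0=\begin{pmatrix}1&*\\0&B\end{pmatrix},\qquad |\det B|=1\,.
\]
By induction on $n$, there are unitary $\hat Q$ and $\hat W$ such that $\hat Q^\dagger B\hat W$ is unit triangular. With $Q=Q_0\,\diag(1,\hat Q)$ and $W=W_0\,\diag(1,\hat W)$, the matrix $Q^\dagger AW$ is unit triangular. The same argument works over the reals.

\end{document}
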